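\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newtheoremstyle{plainsl}{\topsep}{\topsep}{\slshape}{}{\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\cx{{\mathbb C}}
\newcommand\ints{{\mathbb Z}}
\newcommand\re{{\mathbb R}}
\newcommand\rats{{\mathbb Q}}
\newcommand\one{{\mathbf 1}}
\newcommand\eps{\varepsilon}
\newcommand\bP{\mathsf{P}}
\newcommand\bT{\mathsf{T}}
\newcommand\bZ{\mathsf{Z}}
\newcommand\bL{\mathsf{L}}
\newcommand\bD{\mathsf{D}}
\newcommand\bC{\mathsf{C}}
\renewcommand\Re{\operatorname{Re}}

\title{Uniform average mixing on paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
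Suppose a graph on $n$ vertices has adjacency matrix $A$, and put $U(t)=\exp(itA)$.
A quantum walk started at $u$ is found at $v$ at time $t$ with probability
$|U(t)_{u,v}|^2$. The graph has \textsl{uniform average mixing} if there is a
probability measure $\nu$ on the times such that, for all $u$ and $v$,
\[
	\int |U(t)_{u,v}|^2\,d\nu(t)=\frac1n.
\]

Baptista, Coutinho and Marques found such measures for the paths $P_3$ and $P_4$, and
Coutinho and Guo recorded the problem for longer paths. Kang has since given
infinitely many examples, and the paths on at most $63$ vertices have been classified
by computer.

We settle the problem for all paths: $P_n$ has uniform average mixing if and only if
$n=5$ or $n+1$ is divisible by none of $6$, $15$ and $21$. When it occurs, at most
$n^2/4+1$ observation times are needed. Following Fan and Godsil's treatment of pretty
good state transfer, we use Kronecker's theorem to replace time by a point of a torus.
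We then construct the required measure on this torus by induction on the prime factors
of $n+1$. No computer calculation is used.
\end{abstract}

\section{Introduction}

The continuous quantum walk on a graph with adjacency matrix $A$ is given by the unitary
matrices $U(t)=\exp(itA)$. Its \textsl{mixing matrix} $M(t)$ has entries
$|U(t)_{u,v}|^2$. A graph on $n$ vertices has \textsl{uniform mixing} if $M(t)=J/n$ for
some $t$, where $J$ is the all-ones matrix. This happens very seldom, and it is natural
to let the time of observation be random. We have \textsl{uniform average mixing} if
\[
	\int M(t)\,d\nu(t)=\frac1nJ
\]
for some Borel probability measure $\nu$ on $\re$.

Godsil \cite{god} computed the long-run average of $M(t)$ for the path $P_n$, and it is
not uniform when $n\ge3$. Baptista, Coutinho and Marques \cite{bcm} introduced general
time distributions and showed that $P_3$ and $P_4$ nevertheless have uniform average
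mixing. The question for $n\ge5$ appears in the survey of open problems by Coutinho and
Guo \cite[Section~4.2]{cg}. Kang \cite{kang} relates it to the arithmetic of the
eigenvalue differences and shows, among other things, that $P_{p-1}$ has uniform average
mixing for each prime $p\ge5$. (For strongly regular graphs see \cite{kang2}.) The recent
preprint \cite{comp} uses computer-assisted certificates to classify the paths on at most
$63$ vertices.

Here we decide the question for every $n$. We prove that $P_n$ has uniform average mixing
if and only if $n=5$ or $n+1$ is divisible by none of $6$, $15$ and $21$. So the shortest
paths without it have $11$, $14$, $17$, $20$, $23$ and $29$ vertices.

Our starting point is the method that Fan and Godsil \cite{fg} used for pretty good state
transfer on double stars (see also \cite{gkss,irr}). The closure of $\{U(t):t\in\re\}$ is
a torus, and by Kronecker's theorem the phases $e^{it\theta}$ are constrained on it only
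by the rational relations between the eigenvalues $\theta$. Fan and Godsil look for one
point of this torus, and obtain an approximate conclusion. We look for a measure on it,
and convexity makes our conclusion exact. The difficulty is that the eigenvalues of $P_n$
satisfy very many relations when $n+1$ has many prime factors. We deal with these by
grouping the eigenvalues in pairs and triples whose phases differ by cube roots of unity.

Section~\ref{sec:mom} reduces the problem to one about moments and gives the negative
half of the theorem. It is included for completeness, and we claim no priority for it;
compare \cite{kang,comp}. Our contribution is the existence proof for all remaining $n$,
in Sections~\ref{sec:pd}--\ref{sec:main}. In the last section we show that the observation
times may be confined to any sufficiently long interval.

\section{Moments}\label{sec:mom}

We assume throughout that $n\ge2$, and set $N=n+1$. The eigenvalues and spectral
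idempotents of $P_n$ are given, for $1\le r\le n$, by
\[
	\theta_r=2\cos\frac{r\pi}N,\qquad
	(E_r)_{u,v}=\frac2N\sin\frac{ru\pi}N\sin\frac{rv\pi}N .
\]
Note that $\theta_{N-r}=-\theta_r$. If $\circ$ denotes the entrywise product, then
\[
	\int M(t)\,d\nu(t)=\sum_{r,s}c_{r,s}\,E_r\circ E_s,\qquad
	c_{r,s}=\int\cos\bigl(t(\theta_r-\theta_s)\bigr)\,d\nu(t).
\]

\begin{lemma}\label{lem:mom}
The measure $\nu$ gives uniform average mixing on $P_n$ if and only if, whenever $r\ne s$,
\begin{equation}\label{eq:mom}
	c_{r,s}=\begin{cases}-1/n,& r-s\text{ even};\\ 0,& r-s\text{ odd}.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be the permutation matrix that reverses the path. From $\sum_rE_r=I$ and
$\sum_r(-1)^{r+1}E_r=R$ we get the first of the identities
\[
	\sum_{r-s\text{ even}}E_r\circ E_s=\frac{I+R}2,\qquad
	\sum_rE_r\circ E_r=\frac{2J+I+R}{2N}.
\]
The second is from \cite{god}, and follows on writing $2\sin^2x=1-\cos2x$. As
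$c_{r,r}=1$, these identities show that \eqref{eq:mom} is sufficient.

Both $c_{r,s}$ and $E_r\circ E_s$ are unchanged when $(r,s)$ is replaced by $(s,r)$ or
$(N-r,N-s)$. So \eqref{eq:mom} is necessary if the matrices $E_r\circ E_s$ with $r<s$ and
$r+s\le N$ are linearly independent. The vectors $z_a=(\cos(au\pi/N))_{u=0}^N$, for
$0\le a\le N$, are linearly independent. Bordered by zero rows and columns with indices
$0$ and $N$, the matrix $E_r\circ E_s$ becomes
\[
	N^{-2}(z_{s-r}-z_{s+r})(z_{s-r}-z_{s+r})^T,
\]
and it is the only one of our matrices that involves $z_{s-r}z_{s+r}^T$.
\end{proof}

The cosine identities in the next proof are classical; see \cite{cj}.

\begin{lemma}\label{lem:no}
If $N\ne6$ and $N$ is divisible by $6$, $15$ or $21$, then $P_n$ does not have uniform
average mixing.
\end{lemma}

\begin{proof}
Suppose $\theta_a+\theta_b+\theta_c+\theta_d=0$ with $a+b+c+d$ odd. Then
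$\theta_a-\theta_{N-b}=\theta_{N-c}-\theta_d$. The indices differ by an odd number on one
side, so both sides are non-zero, and by an even number on the other. Hence \eqref{eq:mom}
cannot hold.

If $6\mid N$ and $N\ge12$, take the indices $a$, $2N/3-a$, $2N/3+a$, $N/2$, where
$a\in\{1,2\}$ makes their sum odd. Otherwise $N$ is $15k$ or $21k$ with $k$ odd. In the
first case take $5k,6k,7k,13k$, using
\[
	\cos\tfrac{7\pi}{15}+\cos\tfrac{13\pi}{15}=-\cos\tfrac\pi5=-\tfrac12-\cos\tfrac{2\pi}5.
\]
In the second take $6k,7k,12k,18k$, using
$\cos\frac{2\pi}7+\cos\frac{4\pi}7+\cos\frac{6\pi}7=-\frac12$.
\end{proof}

\section{Positive Definite Functions}\label{sec:pd}

A real function $f$ on an abelian group is \textsl{positive definite} if the matrix
$(f(x_j-x_k))_{j,k}$ is symmetric and positive semidefinite for each finite list of
elements $x_j$. No continuity is assumed. This property is preserved by non-negative linear
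combinations, by products, by restriction to a subgroup, and by extension by zero from a
subgroup.

We need two examples. If $\one_x$ is the indicator function of $\{x\}$, then $\one_0$ and
$2\cdot\one_0\pm(\one_x+\one_{-x})$ are positive definite. If $\psi$ is a homomorphism from
a subgroup $\Lambda$ to an abelian group of order $k$, let $[\Lambda,\psi]$ be the function
equal to $k-1$ on $\ker\psi$, to $-1$ on the rest of $\Lambda$, and to $0$ outside
$\Lambda$. It is positive definite, since on $\Lambda$ it is the sum of the non-trivial
characters composed with $\psi$.

\begin{lemma}\label{lem:kron}
Let $\Delta$ be a finite set of positive reals and put $\gamma(t)=(\cos tx)_{x\in\Delta}$.
If $f$ is positive definite on $\re$ and $f(0)<1$, then $(f(x))_{x\in\Delta}$ lies in the
interior of the convex hull of $\gamma(\re)$.
\end{lemma}

\begin{proof}
Let $K$ be this convex hull, and let $b_1,\ldots,b_d$ be a $\ints$-basis of the group
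generated by $\Delta$. As the $b_j$ are linearly independent over $\rats$, Kronecker's
theorem says that the points $(e^{itb_1},\ldots,e^{itb_d})$ are dense in the $d$-torus.
Thus the characters $x\mapsto e^{itx}$ are dense among all characters of the group. By
Bochner's theorem \cite[Section~1.4.3]{rudin}, a positive definite function $h$ on this
group with $h(0)=1$ is an average of characters, and so $h|_\Delta\in\overline K$. Adding a
multiple of $\one_0$ shows that this also holds when $h(0)\le1$.

Apply this to $f+\lambda(2\cdot\one_0\pm(\one_x+\one_{-x}))$, for each $x\in\Delta$ and a
small positive $\lambda$. We find that $f|_\Delta$ is interior to $\overline K$, and a convex
set in $\re^\Delta$ has the same interior as its closure.
\end{proof}

For a finite subset $S$ of an abelian group, put $S^\sharp=S\cup(-S)\cup\{0\}$. A
\textsl{certificate} for $S$ is a positive definite function $f$ such that, for distinct
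$x,y\in S^\sharp$,
\[
	f(x-y)=\begin{cases}-1,& \text{if }x,y\in S\text{ or }x,y\in-S;\\
	0,&\text{otherwise.}\end{cases}
\]
Its \textsl{cost} is $f(0)$. We can always raise the cost by adding a multiple of $\one_0$.

Let $\mu_k$ denote the group of $k$-th roots of unity. For $\eps=\pm1$ define
\[
	S_\eps(N)=\{\xi+\bar\xi:\ \xi^N=\eps,\ \xi\ne\pm1\}=\{\theta_r:(-1)^r=\eps\}.
\]
We call $S_\eps(N)$ \textsl{good} if it has a certificate of cost less than $N-1$.

\begin{lemma}\label{lem:good}
If $S_+(N)$ and $S_-(N)$ are good, then $P_n$ has uniform average mixing.
\end{lemma}

\begin{proof}
Take certificates $f_+$ and $f_-$ with a common cost $c$, where $0<c<n$. If $N$ is odd then
$S_-(N)=-S_+(N)$, and we set $f=f_+$.

If $N$ is even, then $S_+(N)\subseteq\rats(\mu_N)$ and
$S_-(N)\subseteq e^{i\pi/N}\rats(\mu_N)$, so the rational spans of the two sets meet only in
$0$. Define $f(x+y)=f_+(x)f_-(y)/c$ on their direct sum, and extend by zero. One of the two
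sets does not contain $0$, and its certificate vanishes on it.

In both cases, for $r\ne s$, the value $f(\theta_r-\theta_s)$ is $-1$ if $r-s$ is even and
$0$ if it is odd. Apply Lemma~\ref{lem:kron} to $f/n$, with $\Delta$ the set of positive
eigenvalue differences. This gives a finitely supported measure that satisfies
\eqref{eq:mom}.
\end{proof}

\begin{lemma}\label{lem:free}
Suppose $B=\{b_1,\ldots,b_h\}\subset\cx$ is linearly independent over $\rats$, and $S$ is
$B$, $B\cup(-B)$ or $B^\sharp$. Then $S$ has a certificate of cost $|S|-1$.
\end{lemma}

\begin{proof}
We use $[\Lambda,\psi]$, where $\Lambda$ consists of integer combinations of $B$. For $B$,
take those with coefficient sum zero, and $\psi(b_j)=j\in\ints_h$. For $B\cup(-B)$, take
those with even coefficient sum, and $\psi(b_j)=2j-1\in\ints_{4h}$; this maps $\Lambda$ into
the subgroup of order $2h$. For $B^\sharp$, take all combinations, and
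$\psi(b_j)=j\in\ints_{2h+1}$.
\end{proof}

We can now supply the initial cases of our induction.

\begin{lemma}\label{lem:base}
Let $p$ be an odd prime. The sets $S_\pm(p)$, $S_\pm(2p)$, $S_+(4)$, $S_+(4p)$, $S_+(140)$
and $S_\pm(70)$ are good.
\end{lemma}

\begin{proof}
We have $S_+(4)=\{0\}$. The numbers $2\cos(2\pi j/p)$ and $2\sin(2\pi j/p)$, for
$1\le j\le(p-1)/2$, are together linearly independent over $\rats$. So
Lemma~\ref{lem:free} applies to $S_\pm(p)$, $S_\pm(2p)$ and $S_+(4p)$.

Reduction modulo a prime ideal over $139$ embeds $\mu_{140}$ in the field of order $139^2$.
Since $\xi^{139}=\xi^{-1}$, it maps $S_+(140)$ injectively into the field of order $139$. As
$S_+(140)^\sharp=S_+(140)$, we get a certificate $[\Lambda,\psi]$ of cost $138$.

For $N=70$, let $\rho$ and $\zeta$ be primitive roots of unity of orders $7$ and $5$. Define
$\psi(\rho^a\zeta^b)\in\ints_{35}$ to be $0$ for $a=4,5,6$, and otherwise by the following
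table, which is a variant of a Heffter array \cite{arch}.
\[
\begin{array}{c|rrrrr}
	a\backslash b&0&1&2&3&4\\ \hline
	0&-6&-6&12&0&0\\
	1&8&7&-14&-4&3\\
	2&16&-11&-13&9&-1\\
	3&17&10&15&-5&-2
\end{array}
\]
The rows and columns sum to zero modulo $35$, so $\psi$ extends additively to
$\Lambda=\ints[\mu_{35}]$. Let $\xi$ run over $\zeta$, $\zeta^2$ and the $\rho^a\zeta^b$ with
$1\le a\le3$. Then $\psi(\bar\xi)=0$, while $\pm\psi(\xi)$ takes each non-zero value once.
Hence $\psi$ is injective on each of
\[
	S_+(70)^\sharp=\{0,\pm(\xi+\bar\xi)\},\qquad iS_-(70)=\{0,\pm(\xi-\bar\xi)\}.
\]
So $S_-(70)$ has a certificate of cost $34$. For $S_+(70)$, add
$2\cdot\one_0+\one_x+\one_{-x}$ to $[\Lambda,\psi]$ for each of the $17$ pairs $\pm x$ in the
set. This gives a certificate of cost $68$, provided no three elements of $S_+(70)$,
repetitions allowed, sum to zero.

Write three such elements as $\rho^a\eta+\rho^{-a}\bar\eta$, with $0\le a\le3$ and
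$\eta\in\mu_{10}$. The only relation among the powers of $\rho$ over $\rats(\mu_{10})$ is that
their sum is zero. Some value of $a$ is unused, so the coefficient of each power of $\rho$
must vanish, and the three elements have the same $a$. If $a\ne0$, three tenth roots of unity
sum to zero. If $a=0$, three of the numbers $\pm2\cos(2\pi/5)$, $\pm2\cos(4\pi/5)$ sum to
zero. Neither is possible.
\end{proof}

\section{Colourings}

A \textsl{colouring} of $\mu_k$ is an additive map $w:\ints[\mu_k]\to\ints_3$. It is
\textsl{full} if it is non-zero on each element of $\mu_k$. It is \textsl{even} if
$w(\bar\alpha)=w(\alpha)$ for all $\alpha$, and \textsl{odd} if $w(\bar\alpha)=-w(\alpha)$.

We use two standard facts. If $q$ is a power of the prime $p$, a function on $\mu_q$ extends
to a colouring exactly when it sums to zero on each coset of $\mu_p$. If $k$ and $\ell$ are
coprime then $\ints[\mu_{k\ell}]=\ints[\mu_k]\otimes\ints[\mu_\ell]$. Note also that two or
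more signs $\pm1$ can always be chosen to have sum zero in $\ints_3$.

\begin{lemma}\label{lem:full}
Each $\mu_k$ has a full colouring. If $k$ is odd, it has a full even colouring.
\end{lemma}

\begin{proof}
By taking tensor products we may assume $k$ is a power of a prime $p$. Choose signs with sum
zero on each coset of $\mu_p$. If $p$ is odd, the cosets other than $\mu_p$ come in conjugate
pairs, which we colour alike. On $\mu_p$, give a sign to each conjugate pair of non-real
elements so that these $(p-1)/2$ signs have non-zero sum, and let $w(1)$ be this sum.
\end{proof}

\begin{lemma}\label{lem:punct}
Let $r$ be square-free and coprime to $6$, and let $\kappa=\pm1$. There is a colouring $F$ of
$\mu_r$ with $F(\bar\alpha)=\kappa F(\alpha)$ whose set of zeros in $\mu_r$ is $\{1\}$.
\end{lemma}

\begin{proof}
We show by induction that we may take $F(\alpha)=W(\alpha)+\kappa W(\bar\alpha)$, where
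$W=W_1+W_2+W_3$ is a sum of three full colourings. If $r=1$, put $W_j(1)=1$. If $r=5$ and
$\zeta$ generates $\mu_5$, put $W_1(\zeta)=W_3(\zeta)=W_2(\zeta^2)=-1$, and let all other
values be $1$. Then $W$ takes the values $0,-1,1,0,0$ on $1,\zeta,\ldots,\zeta^4$, which
gives what we need.

We now pass from $r$ to $pr$, where $p=2g+1\ge7$ is a prime not dividing $r$. Let $\rho$
generate $\mu_p$. A colouring $W'$ of $\mu_{pr}$ is the same as a list of $p$ colourings
$\alpha\mapsto W'(\rho^a\alpha)$ of $\mu_r$ with sum zero. Let $V$ be a full even colouring of
$\mu_r$. As $g\ne4$, there are signs $t_4,\ldots,t_g$ with sum zero. Define three lists as
follows, where $4\le b\le g$.
\[
\begin{array}{c|ccccccc}
	a&0&1&2&3&-1,-2,-3&b&-b\\ \hline
	W_1'&W_1&-W_1&V&-V&V&t_bV&\kappa t_bV\\
	W_2'&W_2&-V&-W_2&V&V&t_bV&\kappa t_bV\\
	W_3'&W_3&V&-V&-W_3&V&-t_bV&-\kappa t_bV
\end{array}
\]
Each list sums to zero, and so gives a full colouring. The resulting $F'$ agrees with $F$ on
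$\mu_r$. For $\xi\in\mu_r$, its value at $\rho^a\xi$ is $-W_a(\xi)$ if $1\le a\le3$ and
$2t_aV(\xi)$ if $4\le a\le g$. These values are not zero, and negative $a$ are covered by
conjugation.
\end{proof}

\begin{lemma}\label{lem:odd}
There are odd colourings of $\mu_{2m}$ as follows.
\begin{enumerate}[(a)]
	\item If $3\nmid m$ or $m$ is a power of $3$, a colouring $v$ whose set of zeros in
	$\mu_{2m}$ is $\mu_2$.
	\item If $m$ is even and $3\nmid m$, a colouring $v'$ whose set of zeros is $\mu_4$.
	\item If $m$ is odd and $3\mid m$, a colouring $v''$ whose set of zeros is $\mu_6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be the product of the distinct primes dividing $2m$. Then $\ints[\mu_{2m}]$ is the
direct sum of the spans of the cosets of $\mu_k$. Conjugation fixes only the coset $\mu_k$
and, when $m$ is even, the coset $i\mu_k$. The other cosets come in conjugate pairs. Use a
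full colouring on one coset from each pair, and let oddness define it on the other.

Write $k=2r$ or $k=6r$, with $r$ coprime to $6$, and take $F$ from Lemma~\ref{lem:punct} with
$\kappa=-1$. If $k=2r$ we use $F$ on $\ints[\mu_k]=\ints[\mu_r]$. If $k=6r$ and $\omega$
generates $\mu_3$, we use $\omega^j\mapsto j$ in (a), where $r=1$, and
$\omega^j\xi\mapsto F(\xi)$ for $\xi\in\mu_r$ in (c).

Finally, an even colouring $V$ of $\mu_r$ gives an odd map $i\alpha\mapsto V(\alpha)$ on the
span of $i\mu_k$. Take $V$ from Lemma~\ref{lem:full} in (a), and from Lemma~\ref{lem:punct}
with $\kappa=1$ in (b).
\end{proof}

\section{Rows and Blocks}\label{sec:blocks}

We will construct positive definite functions on a direct sum of groups, called
\textsl{rows}, and carry them to $\cx$ by an additive map $\sigma$. Suppose the rows are
partitioned into \textsl{blocks}. On the sum of the rows in a block $G$, suppose we have a
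positive definite function $f_G$ with $f_G(0)=1$, which vanishes outside a subgroup
$\Lambda_G$. Put $\Lambda=\bigoplus_G\Lambda_G$, and write $z_G$ for the part of a vector $z$
in $G$. We say $G$ is \textsl{transverse} if $k_G\notin\Lambda_G$ for all non-zero
$k\in\ker\sigma$.

\begin{lemma}\label{lem:glue}
Let $Y$ be a set of vectors, containing $0$, each of which is non-zero in at most two rows.
Suppose
\begin{equation}\label{eq:glue}
	z+k\notin\Lambda\quad\text{for all $z\in Y$ and all non-zero $k\in\ker\sigma$.}
\end{equation}
Then there is a positive definite function $f$ on $\cx$ with
$f(\sigma(z))=\prod_Gf_G(z_G)$ for all $z\in Y$. Condition \eqref{eq:glue} holds if $\sigma$
is injective, or if at least three blocks are transverse.
\end{lemma}

\begin{proof}
Taking $z=0$, we see that $\sigma$ is injective on $\Lambda$. Carry $\prod_Gf_G$ from
$\Lambda$ to $\sigma(\Lambda)$ and extend by zero. By \eqref{eq:glue}, a vector $z\in Y$ has
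$\sigma(z)\in\sigma(\Lambda)$ only if $z\in\Lambda$, and the formula follows. If three blocks
are transverse, then $z_G=0$ for one of them, and $(z+k)_G=k_G\notin\Lambda_G$.
\end{proof}

For the rest of this section $N=pm$, where $p=2g+1$ is prime and $6\nmid m$. We fix $\eps$,
with $\eps=1$ if $m$ is odd. Let $\Omega=\{\xi:\xi^m=\eps\}$ and let $H$ be the $\ints$-span
of $\Omega$. Let $\rho$ be a primitive root of unity, of order $N$ if $p\mid m$ and of order
$p$ otherwise. Row $0$ is $H\cap\re$, and rows $1,\ldots,g$ are copies of $H$, which we call
the \textsl{long} rows. Define
\[
	\sigma(\alpha_0,\ldots,\alpha_g)
	=\alpha_0+\sum_{a=1}^g(\rho^a\alpha_a+\rho^{-a}\bar\alpha_a).
\]
If $p\mid m$, then $\rho$ has degree $p$ over $\rats(\mu_{2m})$ and $\sigma$ is injective.
Otherwise the degree is $p-1$, and $\ker\sigma$ consists of the vectors
$(\alpha,\ldots,\alpha)$ with $\alpha\in H\cap\re$.

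The \textsl{points} are the elements of $S_\eps(m)$ in row $0$ and the elements of $\Omega$ in
each long row. The solutions of $\xi^N=\eps$ are partitioned by the sets $\rho^a\Omega$ with
$|a|\le g$, so $\sigma$ maps the set $\Pi$ of points bijectively onto $S_\eps(N)$. We will use
Lemma~\ref{lem:glue} with $Y=\{x-y:x,y\in\Pi^\sharp\}$.

We now list our blocks. Several depend on random parameters. The \textsl{value} of a block on
distinct elements $x,y$ of $\Pi^\sharp$ lying in it is the mean of $f_G(x-y)$; here $0$ lies
in every block. In each case we give all non-zero values, up to replacing $x,y$ by $-x,-y$. In
checking that there are no others, note that $\Pi=-\Pi$ if $m$ is even, while if $m$ is odd
then $\Re\eta+\Re\eta'\ne0$ for all $\eta,\eta'\in\mu_m$.

Where we specify $\Lambda_G$ and a map $\psi$ to $\ints_3$, we mean that
$f_G=\frac12[\Lambda_G,\psi]$. So $f_G=\langle\psi\rangle$ on $\Lambda_G$, where
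$\langle0\rangle=1$ and $\langle\pm1\rangle=-\frac12$. Let $w$ be a full colouring of
$\mu_{2m}$.

\medskip\noindent\textbf{Idle rows.}
An idle row is a block with one row and $\Lambda_G=0$. It is transverse and has no non-zero
values.

\medskip\noindent\textbf{The blocks $\bP$ and $\bT$.}
These consist of two and three long rows respectively, indexed here by $j$. Choose
$\delta_j\in\mu_m$ at random, so that each ratio $\delta_j/\delta_\ell$ with $j\ne\ell$ is
uniformly distributed. Put
\[
	\Lambda_G=\Bigl\{(\alpha_j):\sum_j\delta_j\alpha_j=0\Bigr\},\qquad
	\psi=\sum_j j\,w(\delta_j\alpha_j).
\]
The difference of $\xi$ in row $j$ and $\xi'$ in another row $\ell$ lies in $\Lambda_G$ when
$\delta_j\xi=\delta_\ell\xi'$, and then $\psi=(j-\ell)w(\delta_j\xi)\ne0$. So the value on two
points in different rows is $-1/(2m)$.

The block is transverse if $\sum_j\delta_j\ne0$. Hence $\bP$ is transverse when $m$ is odd. We
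arrange that $\bT$ is always transverse. Three roots of unity sum to zero only if their ratios
are primitive cube roots of unity, so for $3\nmid m$ we may choose the $\delta_j$
independently. If $3\mid m$, then $m$ is odd and we take $(1,\delta,\delta_0/\delta)$, with
$\delta$ uniform and $\delta_0\ne1$ fixed in $\mu_m$.

\medskip\noindent\textbf{The block $\bZ$.}
This consists of row $0$ and one long row, and depends on a colouring $u$ of $\mu_{2m}$.
Choose $\delta$ uniformly from $\mu_m$ and put
\[
	\Lambda_G=\{(-2\Re(\delta\alpha),\alpha):\alpha\in H\},\qquad\psi=u(\delta\alpha).
\]
The difference of $\xi$ in the long row and $\eta+\bar\eta$ in row $0$ lies in $\Lambda_G$
when $\delta\xi\in\{\eta,\bar\eta\}$. So the value on these two points is
\begin{equation}\label{eq:z0}
	\frac1m\bigl(\langle u(\eta)\rangle+\langle u(\bar\eta)\rangle\bigr).
\end{equation}
The difference of distinct points $\xi,\xi'$ of the long row lies in $\Lambda_G$ when
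$\delta\xi$ and $\delta\xi'$ are conjugate, that is, when $(\delta\xi)^2=\xi/\xi'$. So the
value on these is
\begin{equation}\label{eq:zz}
	\frac1m\sum_{\eta\in\Omega,\ \eta^2=\xi/\xi'}\langle u(\eta)-u(\bar\eta)\rangle .
\end{equation}
The block is transverse if $1+\delta+\bar\delta\ne0$, and hence whenever $3\nmid m$.

\medskip\noindent\textbf{The block $\bL$.}
This is one long row, and also depends on a colouring $u$. Choose $\delta$ uniformly subject
to $\delta^m=-1$, and put
\[
	\Lambda_G=\{\alpha\in H:\Re(\delta\alpha)=0\},\qquad\psi=u(\delta\alpha).
\]
The value on distinct points $\xi,\xi'$ is given by \eqref{eq:zz}, with
$\mu_{2m}\setminus\Omega$ in place of $\Omega$. If $i\in\mu_{2m}\setminus\Omega$, we also have
the value $2\langle u(i)\rangle/m$ on each pair $\xi,0$. The block is transverse if
$\delta\ne\pm i$, and hence whenever $m$ is odd.

\medskip\noindent\textbf{The block $\bD$.}
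This is one long row. Let $\omega$ be $-1$ if $m$ is even, and a primitive cube root of unity
if $3\mid m$; for other $m$ this block is just an idle row. Put $\Lambda_G=(1-\omega)H$ and
$\psi((1-\omega)\alpha)=w(\alpha)$. The number $1-\omega$ is not a unit, and it divides
$1-\eta$, for a root of unity $\eta$, only if $\eta$ is a power of $\omega$. So the only
non-zero value is $-\frac12$, on the pairs $\xi,\omega\xi$.

\medskip\noindent\textbf{The block $\bC$.}
This is row $0$, with $\Lambda_G$ the whole row and $f_G=f/c$, where $f$ is a certificate for
$S_\eps(m)$ of cost $c>0$. Its value on two distinct points is $-1/c$.

\section{Uniform Average Mixing}\label{sec:main}

Call $N$ \textsl{admissible} if it is divisible by none of $6$, $15$ and $21$. The next lemma
is the main step of our induction.

\begin{lemma}\label{lem:step}
Let $N=pm$ be admissible, where $p$ is an odd prime and $m\notin\{1,2,4\}$, and let $\eps=1$
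if $m$ is odd. Assume that one of the following holds:
\begin{enumerate}[(a)]
	\item $p$ is the largest prime factor of $N$, and $p\ge11$;
	\item no prime factor of $N$ exceeds $7$, and $p\mid m$;
	\item $p=7$ and $m=5$.
\end{enumerate}
If $S_\eps(m)$ is good, then so is $S_\eps(N)$.
\end{lemma}

\begin{proof}
A \textsl{pattern} is a list of blocks, with all remaining rows idle. Given a pattern, assign
the long rows to its places uniformly at random, and choose the parameters of the blocks
independently. Provided \eqref{eq:glue} always holds, we may apply Lemma~\ref{lem:glue} and
average. This yields a positive definite function equal to $1$ at $0$. Our certificate will be
a weighted sum of these functions, and its cost will be the sum of the weights.

We first determine the weights that are needed. Each pair of long rows should share a block
$\bP$ or $\bT$ with total weight $2m$. Row $0$ should form a block $\bC$ with weight $c$, where
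$c<m-1$ is as close to $m-1$ as we like. For each long row, the requirement depends on which of
three cases we are in. The colourings $v,v',v''$ are those of Lemma~\ref{lem:odd}.
\begin{enumerate}[(i)]
	\item Unless (ii) or (iii) applies, the row lies in $\bZ$ with weight $m$ and in $\bL$ with
	weight $m$, both using $v$. The two square roots of $\xi/\xi'$ lie in
	$\mu_{2m}\setminus\mu_2$, and by \eqref{eq:zz} each contributes $-\frac12$ to the pair
	$\xi,\xi'$, through one block or the other.

	\item Suppose $m$ is even and $i\notin\Omega$. We proceed as in (i), except that $\bL$ uses
	$v$ with probability $\frac23$ and $v'$ with probability $\frac13$. Then
	$\langle u(i)\rangle$ has mean zero. So the pairs $\xi,0$ and $\xi,-\xi$ get $0$, and the
	other pairs of points in the row get $-1$. We also put the row in $\bD$ with weight $2$.

	\item Suppose $3\mid m$ and $m$ is not a power of $3$, whence $m\ge33$ and $p\ge11$. The row
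	lies in $\bZ$ with weight $m$, using a full even colouring, and in $\bL$ with weight $4m$,
	using $v''$. These give $1+4=5$ to the pairs $\xi,\omega\xi$, and $1-2=-1$ to the other
	pairs of points in the row. We also put the row in $\bD$ with weight $12$.
\end{enumerate}
In all cases two distinct points of the same row get the total $-1$. So do two points in
different long rows and, by \eqref{eq:z0}, a point of a long row together with a point of row
$0$. There are no further contributions. For if non-zero elements $x,y$ of $\Pi^\sharp$ lie in
different blocks, they get the product of the values on $x,0$ and on $y,0$, and such a value is
zero unless the block contains row $0$. Hence these weights give a certificate for
$S_\eps(N)$.

It is enough to supply at least the required weights, since a block may be replaced by idle
rows with any probability we choose. This never reduces the number of transverse blocks.

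For $\bC$ and $\bD$ we use one pattern with weight $c$. It is $\bC\bD^{g-3}$ in case (a),
$\bC\bD^g$ in case (b), and $\bC$ in case (c). Either three rows are idle or $\sigma$ is
injective. The weight $c$ suffices for $\bD$, since for $g\ge5$ we have $g/(g-3)\le5/2$, while
$m-1>5$ in (ii) and $m-1>30$ in (iii).

Since $c+2gm<N-1$, it remains to meet the other requirements with total weight at most $2gm$.
Measure weights in units of $m$, and sum over the rows. We need $g(g-1)$ for pairs of rows,
where $\bT$ counts as three pairs. We need $g$ for $\bZ$. We need $g$ for $\bL$, or $4g$ in
(iii). Put
\[
	t=\lfloor(g-1)/3\rfloor,\qquad d=g(g-1)/(3t)\ge g.
\]
In each line of the following table, the two patterns meet these requirements.
\[
\begin{array}{l|lc|lc}
	&\text{pattern}&\text{weight}&\text{pattern}&\text{weight}\\ \hline
	p=3&\bZ&1&\bL&1\\
	p=5&\bP&2&\bZ\bL&2\\
	p=7&\bZ\bP&3&\bP\bL&3\\
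	p\ge11,\ m\text{ even}&\bZ\bT^t&d&\bL^{g-2}&g/(g-2)\\
	p=11,\ m\text{ odd, (i)}&\bZ\bP\bL^2&5&\bT\bP&15/4\\
	p=11,\ \text{(iii)}&\bZ\bT\bL&20/3&\bL^5&8/3\\
	p=13,\ m\text{ odd}&\bZ\bT\bL^2&10&\bL^6&2/3\\
	p\ge17,\ m\text{ odd}&\bZ\bT^t&d&\bL^g&4
\end{array}
\]
The two weights always sum to at most $2g$. To see this, note that $d=20/3$ for $g=5$, that
$d=10$ for $g=6$, and that $d\le g(g-1)/(g-3)\le7g/5$ for $g\ge8$.

Finally we verify \eqref{eq:glue}. In case (b), and in the sixth line of the table, $p\mid m$
and $\sigma$ is injective. In the other lines with $p\ge11$, each pattern has at least three
transverse blocks. Here we count the idle rows (including row $0$ when $\bZ$ is absent) and the
blocks $\bT$, together with $\bZ$ if $m$ is even, and with $\bP$ and $\bL$ if $m$ is odd. The
same count deals with $\bP\bL$ in case (c).

This leaves the pattern $\bZ\bP$ with $m=5$. Suppose $x-y+(\alpha,\alpha,\alpha,\alpha)$ lies
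in $\Lambda$, with $\alpha$ real and non-zero. Both blocks are transverse, so $x$ and $y$ are
non-zero and lie in different blocks. Therefore
\[
	|\delta_1+\delta_2|\,|\alpha|=1,\qquad
	|1+\delta+\bar\delta|\,|\alpha|=|\eta+\bar\eta|
\]
for some $\eta\in\mu_5$. Let $\tau$ be the golden ratio. Then $|\delta_1+\delta_2|$ and
$|\eta+\bar\eta|$ lie in $\{2,\tau^{\pm1}\}$, so their product lies in
$\{4,1,2\tau^{\pm1},\tau^{\pm2}\}$. But this product equals $|1+\delta+\bar\delta|$, which lies
in $\{3,\tau^{\pm1}\}$. This is a contradiction.
\end{proof}

Two further lemmas take care of the powers of two.

\begin{lemma}\label{lem:eight}
Suppose $8\mid N$ and $3\nmid N$. If $S_+(N/2)$ is good, then so is $S_+(N)$.
\end{lemma}

\begin{proof}
Put $m=N/4$ and let $\rho$ generate $\mu_N$. We use two rows. Row $0$ is
$\ints[\mu_{2m}]\cap\re$, with points $S_+(2m)$, and the long row is $\ints[\mu_m]$, with
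points $\mu_m$. The map
\[
	\sigma(\alpha_0,\alpha)=\alpha_0+\rho^{-1}(\rho^2\alpha+\bar\alpha)
\]
takes the points onto $S_+(N)$. It is injective, because $\rho\notin\rats(\mu_{2m})$ and
$\rho^2\notin\rats(\mu_m)$.

Form a block as in the definition of $\bZ$, with the colouring $v$, but choose $\delta$
uniformly from $\mu_{2m}$. The difference of two distinct points, not both in row $0$, lies in
$\Lambda_G$ for exactly two values of $\delta$, and $\psi$ is then non-zero on it. So the value
on these points is $-1/(2m)$. Give this block weight $2m$ and add a certificate for $S_+(2m)$
supported on row $0$. We obtain a certificate of cost less than $2m+(2m-1)=N-1$.
\end{proof}

\begin{lemma}\label{lem:minus}
If $4\mid N$ and $3\nmid N$, then $S_-(N)$ is good.
\end{lemma}

\begin{proof}
If $\rho$ generates $\mu_{2N}$, the map $\alpha\mapsto\rho\alpha+\rho^{-1}\bar\alpha$ is
injective on $\ints[\mu_{N/2}]$ and takes $\mu_{N/2}$ onto $S_-(N)$. So we need a certificate
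for $\mu_m$ of cost less than $2m-1$, for each even $m$ with $3\nmid m$. If $m$ is a power of
two, Lemma~\ref{lem:free} gives cost $m-1$. Otherwise $m\ge10$ and cost $11m/6$ will do. We
achieve this by adjoining the odd prime factors one at a time, in non-decreasing order.

Suppose $\mu_m$ has a certificate of cost $\beta m$, where $\beta\le11/6$. Now let $\rho$ have
order $pm$ if $p\mid m$, and order $p$ otherwise. Take $p$ rows $\ints[\mu_m]$, each with
points $\mu_m$, and let $\sigma=\sum_{a=0}^{p-1}\rho^a\alpha_a$. This maps the points
bijectively onto $\mu_{pm}$. Its kernel is zero if $p\mid m$, and otherwise consists of the
constant vectors. As before, the blocks $\bT$ are transverse and have value $-1/(2m)$ on points
in different rows.

With $t=\lfloor p/3\rfloor$, the pattern $\bT^t$ has at least three transverse blocks,
counting idle rows. We give it weight $p(p-1)m/(3t)$, so that points in different rows get
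$-1$. In a second pattern we place the normalized certificate for $\mu_m$ on each of $k$ rows,
where $k=p$ if $p\mid m$ and $k=p-3$ otherwise. We give this weight $\beta mp/k$. The result is
a certificate for $\mu_{pm}$ of cost $\beta'pm$, where
\[
	\beta'=\frac{p-1}{3t}+\frac\beta k.
\]
If $p=5$ and $5\nmid m$, then $m$ is a power of two, $\beta<1$ and $\beta'<\frac43+\frac12$. If
$p=5$ and $5\mid m$, then $\beta'\le\frac43+\frac{11}{30}$. If $p\ge7$, then
$\beta'\le\frac65+\frac{11}{24}$. In each case $\beta'\le11/6$.
\end{proof}

We come to our main result.

\begin{theorem}\label{thm:main}
The path $P_n$ has uniform average mixing if and only if either
\begin{enumerate}[(a)]
	\item $n=5$, or
	\item $n+1$ is divisible by none of $6$, $15$ and $21$.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, and necessity is Lemma~\ref{lem:no}. The sets $S_\pm(6)$ are good by
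Lemma~\ref{lem:base}. By Lemma~\ref{lem:good} it suffices to show that $S_\eps(N)$ is good for
every admissible $N\ge3$, and we use induction on $N$. If $N$ is odd we may assume $\eps=1$,
since $S_-(N)=-S_+(N)$.

Lemma~\ref{lem:minus} applies if $4\mid N$ and $\eps=-1$, and Lemma~\ref{lem:eight} applies if
$8\mid N$ and $\eps=1$. In the remaining cases $N$ is $k$, $2k$ or $4k$ with $k$ odd, and
$\eps=1$ if $N=4k$. If $k$ is $1$ or a prime, we use Lemma~\ref{lem:base}. So assume $k$ is
composite. If it has a prime factor greater than $7$, we use Lemma~\ref{lem:step}(a). If it has
none and is not square-free, we use Lemma~\ref{lem:step}(b). Otherwise $k=35$, since $N$ is
admissible. Now Lemma~\ref{lem:step}(c) deals with $N=35$, and Lemma~\ref{lem:base} with $N=70$
and $N=140$.
\end{proof}

\section{Recurrence}

Fan and Godsil \cite[Section~6]{fg} prove the following for every graph. Given $\lambda>0$,
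there is a length $\ell$ such that, in any interval of length $\ell$, the matrix $U(t)$ comes
within $\lambda$ of each element of the closure of $\{U(t):t\in\re\}$. For uniform average
mixing this has an exact consequence.

\begin{corollary}
Suppose $P_n$ has uniform average mixing. Then there is a length $\ell$ such that every interval
of length $\ell$ supports a measure giving uniform average mixing. We may choose this measure to
have a density, or to be supported on at most $n^2/4+1$ points.
\end{corollary}

\begin{proof}
Let $\Delta$ be the set of positive eigenvalue differences, and let $\gamma$ be as in
Lemma~\ref{lem:kron}. Each element of $\Delta$ is $\theta_r-\theta_s$ for some $r<s$ with
$r+s\le N$, so $|\Delta|\le n^2/4$. Our proof of Theorem~\ref{thm:main} shows that the vector
prescribed by \eqref{eq:mom} is interior to the convex hull of $\gamma(\re)$. Hence it is
interior to the convex hull of finitely many vectors $\gamma(t_j)$, and it remains so when these
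are perturbed slightly.

Since $\gamma(t)$ is a real-linear function of $U(t)$, any sufficiently long interval contains
times $t_j'$ such that each $\gamma(t_j')$ is as close as we wish to $\gamma(t_j)$.
Carath\'eodory's theorem now gives a measure on at most $|\Delta|+1$ of these times. To get a
density, replace each $\gamma(t_j')$ by the mean of $\gamma$ over a short subinterval containing
$t_j'$.
\end{proof}

Our argument gives no bound on $\ell$. It would be interesting to know how fast it must grow
with $n$.

\end{document}
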